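\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Or}{\mathcal O_{\mathrm{red}}}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
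\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\hb}{[\![\hbar]\!]}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\title{The framing anomaly of topological AKSZ theories to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When can the rotations of $\RR^n$ be trivialized, up to coherent homotopy, in a perturbative topological field theory?
For theories of AKSZ type, Elliott and Gwilliam found a cohomology group containing the obstruction, the \emph{framing anomaly}.
We compute the anomaly itself, for every $n\ge2$ and to all loop orders, and obtain necessary and sufficient conditions for it to vanish.
The equivariant quantum master equation reduces to an equation on the finite-dimensional target: the BV master equation when $n$ is even, and the Moyal equation $S\star S=0$ when $n$ is odd.
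A solution makes the observables a framed $\EE_n$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

The observables of a topological field theory on $\RR^n$ form an $\EE_n$-algebra, and factorization homology extends them to manifolds with trivialized tangent bundle.
Recent applications include \cite{CFG,FGK}.
To reach all oriented manifolds one needs a \emph{framed} $\EE_n$-algebra, and by \cite{ES} it is enough to trivialize the action of the isometry group up to homotopy.

Elliott and Gwilliam \cite{EG} studied this problem for the topological AKSZ theory $\mathcal E_L$ of a cyclic $L_\infty$ algebra $L$.
Their main result \cite[Theorem 5.1]{EG} places the obstruction to trivializing the Lie algebra of isometries in the group
\begin{equation}\label{EGgroup}
\bigoplus_{i+j=n}H^i_\red(\so(n))\otimes H^j_\red(L).
\end{equation}
They leave the class uncomputed, and in their closing remark they predict a nonzero one-loop anomaly whenever \eqref{EGgroup} is nonzero.

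In this paper we determine the anomaly exactly.
Let $\Theta$ be the Hamiltonian that encodes the brackets of $L$, let $e$ be the Euler class, and let $p$ be the top Pontryagin class.
We show that the equivariant quantum master equation on $\RR^n$ is equivalent to the following equation for a deformation $S$ of $\Theta$, read modulo constants:
\begin{equation}\label{intro_eq}
\tfrac12\{S,S\}+\hbar e\,\Delta S=0\quad(n\text{ even}),\qquad\qquad S\star_{\hbar\sqrt p}S=0\quad(n\text{ odd}).
\end{equation}
Here $\Delta$ is the BV Laplacian of the target and $\star$ is its Moyal product.
The first obstruction to solving \eqref{intro_eq} is a class $o(L)\in H^\bullet_\red(L)$.
It is the modular class for even $n$, and the value of the theta graph on $\Theta$ for odd $n$.

Our main result, Theorem \ref{main}, has two parts.
First, the class in \eqref{EGgroup} is $\eta\otimes o(L)$, where $\eta$ transgresses to $e$ or $p$, and the lifting problem of \cite{EG} is solvable to all orders if and only if $o(L)=0$.
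Second, the \emph{group} of isometries can be trivialized if and only if \eqref{intro_eq} is solvable to all orders.
The second condition is the one that we use to produce a framed $\EE_n$-algebra.
In general it is strictly stronger than the first, but the two agree in the following examples.

\begin{example}\label{BF_ex}
Consider BF theory on $\RR^n$, $n\ge2$, for any finite-dimensional Lie algebra $\fg$.
\begin{prop}\label{BF_prop}
The framing anomaly of BF theory vanishes if and only if $n$ is odd or $\fg$ is unimodular.
In these cases the quantum observables form a framed $\EE_n$-algebra.
\end{prop}
For $n=6$ and $\fg$ simple, the group \eqref{EGgroup} contains $H^3(\so(6))\otimes H^3(\fg)\neq0$.
So the prediction of \cite{EG} fails.
\end{example}

\begin{example}
Suppose that the coordinates on the target have non-negative degrees, as they do for Chern--Simons theory and for the Poisson and Courant sigma models.
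\begin{prop}\label{NQ_prop}
For such a target, $o(L)$ is the only obstruction.
It always vanishes when $n\geq5$ is odd.
For the Poisson sigma model it vanishes if and only if the formal Poisson structure is unimodular.
\end{prop}
\end{example}

The coefficients in \eqref{intro_eq} have appeared before.
Khoroshkin and Willwacher \cite{KW} describe the action of $\SO(n)$ on the little disks operad by a Maurer--Cartan element of a graph complex, defined by equivariant configuration space integrals (see also \cite{CDIW}).
They prove that it is \emph{gauge equivalent} to the graphical form of \eqref{intro_eq}, and their theorem suggested our answer.
The idea that rotation equivariance removes two dimensions at a time is familiar from the $\Omega$-background \cite{Yagi,BBBDN}, and unimodularity is known to enter the quantization of AKSZ theories \cite{CF,BL}.

Our proof does not use \cite{KW}.
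The equivariant heat kernel is the Thom form of Mathai and Quillen \cite{MQ}, and we show that for the resulting propagator each anomaly integral with at least three vertices is zero.
This is an equivariant extension of Kontsevich's vanishing lemmas \cite{KonECM,KonDQ}.
The method, integrating over positions before Schwinger parameters, was used in the non-equivariant case by Wang and Williams \cite{WW} and by Balduf and Gaiotto \cite{BG}.
The degree count in odd dimensions is the one for the Pfaffian forms of \cite{BHP,BH}.

Our results have two limits.
We work modulo field-independent terms, so we do not treat the variant of \cite[Theorem 5.1]{EG} for inner actions.
Also, our necessary conditions concern the field theory.
The bare $\EE_n$-algebra of an anomalous theory may or may not admit a framed structure, and we give an example of each behavior.

\subsection{Overview of the Paper}
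Section \ref{target_sec} sets up the equation on the target.
Section \ref{iso_sec} defines equivariant quantizations and constructs the propagator.
Section \ref{En_sec} passes from equivariant quantizations to framed $\EE_n$-algebras.
Section \ref{anomaly_sec} states and proves the main theorem.
Section \ref{sharp_sec} shows that obstructions occur at arbitrarily high loop order, and gives the two examples just mentioned.

\section{Topological AKSZ Theories and Their Targets}\label{target_sec}

We work over $\CC$, with $n\ge2$, in the BV formalism of \cite{Cos,CG}.
The Koszul sign rule is in force throughout.

Let $L$ be a finite-dimensional $L_\infty$ algebra with a cyclic pairing that makes $V=L[1]$ an $(n-1)$-shifted symplectic vector space.
Write $\OO=\prod_{k\ge0}\Sym^k(V^*)$, with product $\mu$, and $\Or=\OO/\CC$.
The inverse of the pairing is a constant bidifferential operator $\Pi$ on $\OO\hot\OO$ of degree $1-n$, and we put $\{f,g\}=\mu\Pi(f\otimes g)$.
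The $L_\infty$ structure is an element $\Theta=\Theta_2+\Theta_3+\cdots$ of degree $n$, with $\Theta_k\in\Sym^k(V^*)$ and $\{\Theta,\Theta\}=0$.
The differential of $L$ is $d_L=\{\Theta_2,-\}$, and $C^\bullet_\red(L)=(\Or,\{\Theta,-\})$.

\begin{definition}
The \emph{topological AKSZ theory} $\mathcal E_L$ has fields $\phi\in\Omega^\bullet(\RR^n)\otimes V$, linear differential $d+d_L$, and interaction $\int\phi^*(\Theta-\Theta_2)$.
Here $\phi^*f$ is the form obtained by evaluating $f\in\OO$ on $\phi$.
\end{definition}

For even $n$, let $\Delta$ be the constant coefficient operator of pure order two with
\[\Delta(fg)=\Delta(f)g+(-1)^{|f|}f\Delta(g)+\{f,g\}.\]
Let $\tau$ be a variable of degree $n$ if $n$ is even, and of degree $2n-2$ if $n$ is odd.
For $S$ of degree $n$ put
\begin{equation}\label{mtau}
m_\tau(S)=\begin{cases}\frac12\{S,S\}+\tau\Delta S& n\text{ even},\\[4pt]
\displaystyle\frac12\sum_{j\ge0}\frac{(\tau/4)^j}{(2j+1)!}\,\mu\Pi^{2j+1}(S\otimes S)&n\text{ odd}.\end{cases}
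\end{equation}
The second expression is $t^{-1}S\star_tS$, where $\star_t=\mu\exp(t\Pi/2)$ and $t^2=\tau$.
In both cases $m_\tau$ is the curvature in a shifted dg Lie algebra in which constants are central.
So it descends to $\Or$ and satisfies a Bianchi identity.

\begin{definition}\label{target_def}
The \emph{target master equation} is the equation $m_\tau(S)=0$ for an element
\[S=\Theta+\tau S_1+\tau^2S_2+\cdots\in\Or[\![\tau]\!]\]
of degree $n$.
Its first obstruction is the class $o(L)$ of the cocycle
\[
o=\Delta\Theta\in C^1_\red(L)\quad(n\text{ even}),\qquad o=\tfrac1{48}\,\mu\Pi^3(\Theta\otimes\Theta)\in C^{3-n}_\red(L)\quad(n\text{ odd}).
\]
\end{definition}

By the Bianchi identity, the obstruction at order $\tau^j$ lies in $H_\red^{n+1-j|\tau|}(L)$.

\begin{example}\label{BF_target}
For BF theory, $\OO$ is generated by coordinates $A^a$ of degree $1$ and $B_a$ of degree $n-2$, and $\Theta=\frac12\langle B,[A,A]\rangle$.
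Each application of $\Pi$ removes a factor of $B$, so $m_\tau(\Theta)=0$ for odd $n$.
For even $n$ we have $\Delta\Theta=\pm\operatorname{tr}\operatorname{ad}_A$.
This lies in the direct summand $C^\bullet_\red(\fg)$, which has no coboundaries in degree one.
Hence $o(L)=0$ exactly when $\fg$ is unimodular, and then $m_\tau(\Theta)=0$.
\end{example}

\section{Quantizing the de Rham Isometry Action}\label{iso_sec}

Let $\ISO(n)=\SO(n)\ltimes\RR^n$, and let $\iso(n)_\dR$ be the cone on the identity of its Lie algebra.
The cochain algebra $W=C^\bullet(\iso(n)_\dR)$ is the Weil algebra.
It is generated by the components of a connection $\theta$ of degree $1$ and a curvature $X=(\omega,v)$ of degree $2$.
We regard $X$ as the vector field $x\mapsto\omega x+v$.
Let $J\subset W$ be the dg ideal generated by the components of $\omega$, so that
\[W/J=C^\bullet(\so(n)\ltimes\RR^n_\dR).\]
Let $R=H^\bullet(B\SO(n))\subset W$ be the ring of invariant polynomials in $\omega$.

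If $\omega$ rotates the coordinate planes with angular velocities $2\pi\lambda_1,\dots,2\pi\lambda_{\lfloor n/2\rfloor}$, then $e=\prod\lambda_i$ for even $n$ and $p=\prod\lambda_i^2$ for odd $n$.
For odd $n$ we set $e=0$.
To treat both parities together, put
\[(c,\nu)=(e,1)\ \text{ for even }n,\qquad(c,\nu)=(p,2)\ \text{ for odd }n.\]
Whenever coefficients lie in $W\hb$, we substitute $\tau=\hbar^\nu c$.

The classical action of $\iso(n)_\dR$ by Lie derivatives and contractions is encoded by the differential
\[Q=d+d_L+d_W+\mathcal L_\theta-\iota_X\]
on $W$-valued fields.
We quantize $\mathcal E_L$ as a family over $W$ with linear differential $Q$.
In a given cohomological and polynomial degree only finitely many degrees of $W$ occur, so the theory of families over nilpotent bases in \cite[Chapter 7]{CG} applies.

\subsection{The Propagator}
Take the gauge fixing operator $d^*=-\sum_i\iota_i\partial_i$, where $\iota_i$ is contraction with $\partial_i$.
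It commutes with Lie derivatives along Killing fields, and so
\[[Q,d^*]=D_0+D_1,\qquad D_0=-\sum_i\partial_i^2,\qquad D_1=\sum_{i,k}\omega_{ki}\,\iota_i\iota_k .\]
The operator $D_1$ is nilpotent and commutes with $D_0$ and $d^*$.
Hence the form part of the heat kernel is the pullback along $u=(y-x)/2\sqrt t$ of
\[U=\pi^{-n/2}\exp(-|u|^2)\exp(-D_1/4)\,du_1\cdots du_n .\]
This is the Mathai--Quillen form.
For $\omega$ as above it is a product of factors
\begin{equation}\label{planes}
\exp(-u_1^2-u_2^2)\big(\lambda+\pi^{-1}du_1du_2\big),
\end{equation}
one for each plane, and of $\pi^{-1/2}\exp(-u_n^2)\,du_n$ if $n$ is odd.
From this one reads off that $U$ is closed for $q=d-\iota_{\omega u}$, has integral $1$, and restricts to $e$ at the origin.

Let $\mathrm{Eu}$ be the Euler vector field and let $\mathrm{dil}_s$ be dilation by $s$.
On $\RR^n\setminus0$ define
\begin{equation}\label{psi}
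\psi=\int_0^\infty \mathrm{dil}_s^*(\iota_{\mathrm{Eu}}U)\,\frac{ds}s .
\end{equation}
Equivalently, $\psi$ is the fiber integral over $s$ of the pullback $U(sx)$.
It is an $\SO(n)$-invariant element of total degree $n-1$, pulled back from $S^{n-1}$.
Since $[q,\iota_{\mathrm{Eu}}]=\mathcal L_{\mathrm{Eu}}$, we have
\[q\psi=-e,\qquad\int_{S^{n-1}}\psi=1,\qquad\psi(-x)=(-1)^n\psi(x).\]
On the heat kernel at time $t$, the operator $d^*$ acts as $\iota_{\mathrm{Eu}}/2t$.
So the propagator at scale $\Lambda$ is the part $s\ge1/2\sqrt\Lambda$ of \eqref{psi}, which differs from $\psi$ by a smooth form on $\RR^n$.

By a \emph{propagator} we therefore mean a properly supported symmetric kernel $P$ of degree zero that differs from $\psi(y-x)\Pi$ by a smooth kernel.
This includes the propagators of all parametrices, and a theory in the sense of \cite{CG} extends uniquely to the others by renormalization group flow.

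Fix a compactly supported radial function $\chi$ equal to $1$ near the origin, and put
\[\rho=\chi\psi,\qquad P_\chi=\rho(y-x)\Pi .\]
As currents, $q\rho=\delta_0-\kappa$, where $\kappa$ is smooth, compactly supported, and equal to the constant $e$ near the origin.
The BV Laplacian and bracket at $P_\chi$ are given by contraction with $\kappa(y-x)\Pi$.

\subsection{Equivariant Quantizations}

\begin{definition}\label{quant_def}
A \emph{prequantization} is a family of $W\hb$-valued functionals $I[P]$ of degree zero, taken modulo constants, with proper support and smooth first derivative, such that:
\begin{enumerate}
\item $\exp(I[P+\beta]/\hbar)=\exp(\hbar\partial_\beta)\exp(I[P]/\hbar)$ for smooth $\beta$;
\item each Taylor component of $I[P]$ is supported in any given neighborhood of the small diagonal once $P$ is supported close enough to the diagonal;
\item modulo $\hbar$, $I[P]$ is the tree expansion of the classical interaction.
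\end{enumerate}
It is an \emph{$\iso(n)_\dR$-equivariant quantization} if
\[\mathrm{QME}(I):=QI[P]+\tfrac12\{I[P],I[P]\}_P+\hbar\Delta_PI[P]\]
vanishes for one, and hence every, $P$.
It is an \emph{$\ISO(n)_\dR$-equivariant quantization} if moreover $I[P_\chi]$ is \emph{basic}, that is, $\ISO(n)$-invariant and independent of $\theta$.
\end{definition}

In \cite{EG} the operator $Y=\mathcal L_\theta-\iota_X$ is a bivalent vertex depending on background fields, and is not part of the linear differential.
This makes no difference.

\begin{lemma}
Summing over chains of $Y$-vertices identifies $\iso(n)_\dR$-equivariant quantizations in the background field sense with those of Definition \ref{quant_def}.
\end{lemma}

\begin{proof}
Put $Q_0=Q-Y$.
Let $P_0$ be a non-equivariant propagator, viewed as an operator with $[Q_0,P_0]=1-K_0$.
The operators $P_0Y$ and $YP_0$ lower the degree of a field, so they are nilpotent.
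Set $T=(1+P_0Y)^{-1}$, with transpose $T'=(1+YP_0)^{-1}$, and set $P=TP_0$.
Modulo smoothing operators $P_0=d^*D_0^{-1}$.
Since $d^*Yd^*=d^*D_1$, it follows that $P=d^*(D_0+D_1)^{-1}$ modulo smoothing operators.
So $P$ is a propagator in our sense.

In a Feynman graph, chains of $Y$-vertices sum to $P$ along an edge and to $T$ along a leg, while closed chains are constants.
Therefore the formula
\[I_0[P_0](\phi)=\tfrac12\langle\phi,YT\phi\rangle+I[P](T\phi)\]
matches the solutions of the two renormalization group equations.
It respects the support and smoothness conditions, because $T^{\pm1}$ are pseudodifferential operators whose supports shrink with that of $P_0$.
Finally, $Q^2=Q_0^2=0$ gives
\[T^{-1}QT=Q_0+K_0YT,\qquad 1-[Q,P]=TK_0T'.\]
The quadratic term of $I_0[P_0]$ solves the classical master equation, and its Hamiltonian vector field is $K_0YT$.
So these two identities say that pullback along $T$ matches the two quantum master equations.
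\end{proof}

We build prequantizations by the configuration space method \cite{AS,KonECM}.
Let $C_k$ be the Fulton--MacPherson partial compactification of $\Conf_k(\RR^n)$.
It is a manifold with corners, proper over $(\RR^n)^k$, on which the forms $\rho_{ij}=\rho(x_j-x_i)$ are smooth.
Let $F_k$ be the compactification of $\Conf_k(\RR^n)$ modulo translations and dilations.
The faces of $C_k$ of codimension one are the products $C_{k-|B|+1}\times F_{|B|}$, where $B$ is a set of at least two colliding points.

Let $S\in\Theta+\hbar\,(W\hot\Or)\hb$ have degree $n$, and put $S'=S-\Theta_2$.
Define
\begin{equation}\label{IS}
I_S[P_\chi](\phi)=\sum_{k\ge1}\frac{\hbar^{1-k}}{k!}\int_{C_k}\phi^*\Big(\exp\Big(\hbar\sum_{i<j}\rho_{ij}\Pi_{ij}\Big)S'^{\otimes k}\Big)_{\mathrm{conn}} .
\end{equation}
The $i$th tensor factor is evaluated at $x_i$, and we keep the connected graphs with at least one leg.
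We orient $C_k$ so that the graph without edges would give $(\int\phi^*S')^k$.

Each Taylor component is a finite sum, since $S'$ is at least cubic modulo $\hbar$.
The first derivative is smooth, since the position of any vertex makes $C_k$ a trivial bundle over $\RR^n$.
Flowing to $P=P_\chi+\beta$ gives the graph sum with $P$ on ordinary edges and $\beta$ on self-loops, which has the required supports.
So $I_S$ is a prequantization.
It is basic when $S$ has coefficients in $R$.

\begin{definition}
The \emph{standard quantization} is the reduction of $I_\Theta$ modulo $J$.
A \emph{lift} of it is an equivariant quantization congruent to $I_\Theta$ modulo $J$.
\end{definition}

Modulo $J$ the form $\psi$ is the round volume form.
So the standard quantization is the $\so(n)\ltimes\RR^n_\dR$-equivariant quantization without counterterms of \cite[Sections 2 and 3]{EG}.
Proposition \ref{master} will confirm that it solves the quantum master equation.

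\section{Framed $\EE_n$-Algebras from Equivariant Quantizations}\label{En_sec}

A smooth action of $\ISO(n)_\dR$ on a factorization algebra is a smooth action of $\ISO(n)$ whose infinitesimal action is extended to an action of $\iso(n)_\dR$ by derivations.
We use the following result.

\begin{theorem}[{\cite[Corollary 2.39]{ES}}]\label{ES_thm}
Suppose that a factorization algebra on $\RR^n$ carries a smooth action of $\ISO(n)_\dR$, and that inclusions of concentric balls induce quasi-isomorphisms.
Then its value on the unit ball is a framed $\EE_n$-algebra.
\end{theorem}

\begin{prop}\label{framed}
An $\ISO(n)_\dR$-equivariant quantization of $\mathcal E_L$ determines a framed $\EE_n$-algebra structure on the observables of the underlying quantum theory.
\end{prop}

\begin{proof}
Let $\Obs_W$ be the factorization algebra of observables of the family over $W$ \cite[Chapter 8]{CG}, and let $\Obs$ be that of the underlying theory.
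Filter by powers of $\hbar$, by polynomial degree, and by word length in $W$.
These filtrations are complete.
On an open set, the associated graded complex is the tensor product of $\operatorname{gr}W$ with the polynomial functions of $\hbar$ and the fields, the latter having differential $d+d_L$.
Since $\operatorname{gr}W$ is a Koszul complex, the augmentation $\Obs_W\to\Obs$ is a quasi-isomorphism.
By the Poincar\'e lemma, so are the structure maps for concentric balls.

We may describe observables using only the propagators $P_\chi$, whose supports shrink to the diagonal as $\chi$ varies.
These propagators and the functionals $I[P_\chi]$ are invariant.
So $\ISO(n)$ acts smoothly on $\Obs_W$, through its action on both the fields and $W$, by the argument of \cite[Proposition 9.1.1.2]{CG} (compare \cite[Section 3]{EG}).

For $\xi\in\iso(n)$, let $i_\xi$ be the derivation of $W$ with $i_\xi\theta=\xi$ and $i_\xi X=0$.
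It annihilates $P_\chi$, $\kappa$ and $I[P_\chi]$.
So it commutes with the renormalization group flow of observables, preserves supports, and is a derivation of the factorization product.
Its commutator with the differential $Q+\{I[P_\chi],-\}_{P_\chi}+\hbar\Delta_{P_\chi}$ is $[Q,i_\xi]$, which is the infinitesimal action of $\xi$ on the fields and on $W$.
The $i_\xi$ anticommute and transform in the adjoint representation.
Thus Theorem \ref{ES_thm} applies to $\Obs_W$.
\end{proof}

\section{Exact Computation of the Framing Anomaly}\label{anomaly_sec}

Choose $\tilde\eta\in W$ with $d_W\tilde\eta=c$, and let $\eta$ be its class in $H^\bullet(W/J)=H^\bullet(\so(n))$.
It has degree $n-1$ for even $n$ and degree $2n-3$ for odd $n$.
Because $c$ is one of the polynomial generators of $R$, the transgression theorem \cite{GHV} shows that $\eta\ne0$.
Equivalently, $[c]\neq0$ in $H^\bullet(J)$.

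\begin{theorem}\label{main}
Let $\mathcal E_L$ be a topological AKSZ theory on $\RR^n$, with $n\ge2$.
\begin{enumerate}
\item The standard quantization has an $\iso(n)_\dR$-equivariant lift if and only if $o(L)=0$.
Up to sign, the obstruction in \eqref{EGgroup} is $\eta\otimes o(L)$.
It occurs at one loop for even $n$ and at two loops for odd $n$.
\item The standard quantization has an $\ISO(n)_\dR$-equivariant lift if and only if the target master equation has a solution $S$.
In that case $I_S$ is such a lift.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{main_cor}
If the target master equation is solvable, then the quantum observables of $\mathcal E_L$ form a framed $\EE_n$-algebra.
This holds, in particular, if $o(L)=0$ and $H_\red^{n+1-j|\tau|}(L)=0$ for all $j\ge2$.
\end{corollary}

The corollary follows from the theorem and Proposition \ref{framed}.
Together with Example \ref{BF_target}, they give Proposition \ref{BF_prop}.
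They also give Proposition \ref{NQ_prop}.
Indeed, $n+1-j|\tau|$ is negative for $j\ge2$, and also for $j=1$ when $n\ge5$ is odd, while for a Poisson bivector $\Theta$ the cocycle $\Delta\Theta$ is the modular vector field.

The proof has three steps.
We first evaluate the integrals over the spaces $F_k$.
Stokes' theorem then gives a closed formula for $\mathrm{QME}(I_S)$, which yields sufficiency.
For necessity, we show that every solution of the quantum master equation is gauge equivalent to some $I_S$.

\subsection{The Boundary Integrals}
Let $\Gamma$ be a directed graph without self-loops, with $k\ge2$ vertices and $m$ edges.
For an edge $l$ from $i$ to $j$ write $x_l=x_j-x_i$.
Put
\[w_\Gamma=\int_{F_k}\prod_l\psi(x_l)\in R.\]

\begin{prop}\label{weights}
If $k\ge3$, then $w_\Gamma=0$.
If $k=2$ and all edges point from $1$ to $2$, then $w_\Gamma=1$ for $m=1$, and $w_\Gamma=(p/4)^j$ for $n$ odd and $m=2j+1$.
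In the remaining cases $w_\Gamma=0$.
\end{prop}

The main point is that a rotated plane contributes only a constant.

\begin{lemma}\label{plane_lemma}
Let $\Gamma$ be connected and let $\lambda\ne0$.
Place the vertices at points $(x_i,y_i)\in\RR^2$, with the last vertex at the origin.
As a differential form in the variables $s\in\RR_{>0}^m$,
\[\int_{(\RR^2)^{k-1}}\prod_l\exp\big(-s_l^2(x_l^2+y_l^2)\big)\big(\lambda+\pi^{-1}d(s_lx_l)\,d(s_ly_l)\big)=\lambda^{m-k+1}.\]
In particular, all components of positive degree vanish.
\end{lemma}

\begin{proof}
Put $r=k-1$ and $a=\pi\lambda$.
Define a symmetric $r\times r$ matrix $M(s)$ by $x^TMx=\sum_ls_l^2x_l^2$.
It is positive definite because $\Gamma$ is connected.
The integrand equals
\[\lambda^m\exp\Big(-x^TMx-y^TMy+a^{-1}\sum_ld(s_lx_l)\,d(s_ly_l)\Big).\]
Put $\alpha=M^{-1}dM$, $\xi=dx+\frac12\alpha x$ and $\zeta=dy+\frac12\alpha y$.
Since $ds_l\,ds_l=0$,
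\begin{align*}
\sum_ld(s_lx_l)\,d(s_ly_l)&=dx^TM\,dy+\tfrac12x^TdM\,dy+\tfrac12dx^TdM\,y\\
&=\xi^TM\zeta-\tfrac14x^TM\alpha^2y .
\end{align*}
The fiber integral sees only the terms that contain every $dx_i$ and $dy_i$.
In $\exp(a^{-1}\xi^TM\zeta)$ these terms sum to $a^{-r}\det M\prod_idx_idy_i$.

The matrix $M\alpha^2=dM\,M^{-1}dM$ is antisymmetric, and its entries are commuting nilpotents.
Integrating first in $x$ and then in $y$ gives
\[\int\exp\Big(-x^TMx-y^TMy-\frac1{4a}x^TM\alpha^2y\Big)\prod_idx_idy_i=\frac{\pi^r}{\det M}\,\det\Big(1+\frac{\alpha^4}{64a^2}\Big)^{-1/2}.\]
As $\alpha$ is a matrix of one-forms, cyclicity of the trace gives $\operatorname{tr}\alpha^{2j}=0$ for $j\ge1$.
So the last determinant is $1$, and the integral is $\lambda^ma^{-r}\pi^r=\lambda^{m-r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
If $\Gamma$ is disconnected, the integrand is pulled back from the product of the spaces $F_{k_i}$ of its components with $k_i\geq2$.
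This product has dimension at most $n(k-2)$, which is less than $\dim F_k=n(k-1)-1$.
So $w_\Gamma=0$.

Now let $\Gamma$ be connected.
Since $w_\Gamma$ is an invariant polynomial, we may evaluate it at a rotation $\omega$ of the coordinate planes with all $\lambda_i\ne0$.
Consider the form $\prod_lU(s_lx_l)$ on
\[Z=\big(\Conf_k(\RR^n)/\RR^n\times\RR^m_{>0}\big)/\RR_{>0},\]
where dilations act by $(x,s)\mapsto(tx,s/t)$.
We integrate it in two ways.

The coordinates $r_l=s_l|x_l|$ identify $Z$ with the interior of $F_k\times[0,\infty)^m$.
The form extends smoothly to that space, with Gaussian decay in the $r_l$.
So it is absolutely integrable, and by \eqref{psi} its integral is $\pm w_\Gamma$.

The slice $\sum s_l=1$ identifies $Z$, up to a set of measure zero, with the product of an open $(m-1)$-simplex and $(\RR^n)^{k-1}$.
By Fubini's theorem we may integrate over the positions first.
This integral factors according to \eqref{planes}, and by Lemma \ref{plane_lemma} each plane contributes a constant.
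For even $n$ the result is therefore a form of degree $0$ on the simplex.
For odd $n$ the remaining line contributes the fiber integral of an $m$-form over $\RR^{k-1}$, so the result has degree $m-k+1$.
If $k\ge3$, then $m\ge2$ and both degrees are less than $m-1$.
Hence $w_\Gamma=0$.

For $k=2$ we have $w_\Gamma=\int_{S^{n-1}}\psi^m$.
If $n$ is even, then $\psi$ is odd and $\psi^2=0$.
If $n$ is odd, then $\psi$ is equivariantly closed.
By \eqref{psi} its values at the two fixed points of $\omega$ are $\pm\varepsilon/2$, where $\varepsilon=\prod\lambda_i$.
The localization formula \cite[Theorem 7.11]{BGV} gives
\[\int_{S^{n-1}}\psi^m=C\big((\varepsilon/2)^m-(-\varepsilon/2)^m\big)\]
with $C$ independent of $m$.
The case $m=1$ shows that $C=1/\varepsilon$, and $\varepsilon^2=p$.
\end{proof}

\subsection{The Quantum Master Equation}
From now on we work at the propagator $P=P_\chi$ and omit it from $I[P]$.
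Let $I_S'(f)$ be the derivative of $I_S$ in the direction $f$.
It is the graph sum \eqref{IS} with one vertex labelled by $f$.
We suppress the overall sign $(-1)^n$ that comes from moving $Q$ past the integral over $\RR^n$.

\begin{prop}\label{master}
Put $\MM(S)=d_WS+m_\tau(S)$, with $\tau=\hbar^\nu c$.
Then
\[\mathrm{QME}(I_S)=I'_S\big(\MM(S)\big).\]
\end{prop}

\begin{proof}
Apply $Q+d+\mathcal L_\theta-\iota_X$ to the integrand of \eqref{IS}, with the last three terms acting on forms on $C_k$.
By the definition of $Q$, this operator sends $\phi^*f$ to $\phi^*(d_Wf+\{\Theta_2,f\})$.
It sends $\rho_{ij}$ to $-\kappa_{ij}$, because $\rho_{ij}$ is basic and $q\rho=-\kappa$ away from the origin.
The terms $\mathcal L_\theta$ and $\iota_X$ integrate to zero, because $\ISO(n)$ acts on $C_k$.
By Stokes' theorem, $QI_S$ is therefore a sum of vertex terms, edge terms and boundary terms.

The vertex terms sum to $I'_S(d_WS+\{\Theta_2,S'\})$.

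The edge terms are graphs in which one edge, joining distinct vertices, carries $-\kappa$.
On the other hand, $\frac12\{I_S,I_S\}_P+\hbar\Delta_PI_S$ is the sum of all connected graphs in which one edge carries $\kappa$.
The bracket gives the separating edges and the Laplacian gives the others.
These two sums cancel, except for the graphs in which $\kappa$ lies on a self-loop.
Since $\kappa$ restricts to $e$ on the diagonal, those graphs sum to $I'_S(\hbar e\Delta S')$ for even $n$, and to zero for odd $n$.

On the face where a set $B$ of vertices collides, the edges within $B$ become the forms $\psi$ on $F_{|B|}$.
All other edges, and the fields, are pulled back from $C_{k-|B|+1}$.
So the face contributes the weight $w$ of the full subgraph on $B$, times the integral for the graph with $B$ contracted.
By Proposition \ref{weights}, only faces with $|B|=2$ contribute.
By the Leibniz rule, they sum to the insertion of the vertex
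\[\frac1{2\hbar}\,\mu\int_{S^{n-1}}\exp(\hbar\psi\Pi)(S'\otimes S').\]
The sign is the same for any number of edges within $B$, and is fixed by the tree-level term $\frac12\{S',S'\}$ of the classical master equation.
By Proposition \ref{weights} again, this vertex is $\frac12\{S',S'\}$ for even $n$ and $m_\tau(S')$ for odd $n$.

Finally, $\{\Theta_2,\Theta_2\}=0$, the element $\Delta\Theta_2$ is constant, and $\Pi^3$ annihilates $\Theta_2\otimes f$.
So the three contributions add up to $I'_S(\MM(S))$.
\end{proof}

\subsection{Arbitrary Quantizations}
Let $\FF_k$ be the space of $W$-valued symmetric $k$-linear functionals of the fields whose kernels are currents supported within a bounded distance of the small diagonal.
(Johnson-Freyd \cite{JF} uses a similar support condition under the name quasilocality.)
Put $\FF=\prod_{k\ge1}\FF_k$.
The differential $Q+\hbar\Delta_P$ and the bracket $\{-,-\}_P$ make $\FF\hb$ a shifted dg Lie algebra.
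Conditions (1) and (2) of Definition \ref{quant_def} show that $I[P_\chi]\in\FF\hb$ for every prequantization.
The advantage of $\FF$ over local functionals is that gauge transformations need no renormalization.

Let $\fa$ be one of $J$, $R$ and $R^{>0}$.
Correspondingly, let $\FF^\fa\subset\FF$ consist of the functionals that have coefficients in $J$, that are basic, or that satisfy both conditions.
Write $\delta$ for the differential $d_W+\{\Theta,-\}$ on $\fa\hot\Or$, and also for the differential $Q+\{I_\Theta|_{\hbar=0},-\}_P$ on $\FF^\fa$.

\begin{lemma}\label{qiso}
The map $\Phi=I'_\Theta|_{\hbar=0}\colon(\fa\hot\Or[n],\delta)\to(\FF^\fa,\delta)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Linearizing Proposition \ref{master} at $\Theta$ shows that $\Phi$ is a cochain map.
Filter both sides by polynomial degree.
The filtrations are complete, and the associated graded map is
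\[\fa\otimes\Sym^k(V^*)[n]\to(\FF_k^\fa,Q),\qquad f\mapsto\int\phi^*f .\]

Contract $(\RR^n)^k$ linearly onto the small diagonal, moving each point toward the barycenter.
This homotopy is proper on sets within a bounded distance of the diagonal, and it is equivariant for $\ISO(n)$ and for permutations.
Pushforward of currents along it is thus a chain homotopy for $d$ that commutes, in the graded sense, with $\mathcal L_\theta$ and $\iota_X$.
So it retracts $(\FF_k^\fa,Q)$ onto the subcomplex of $\Sym^k(V^*)$-valued currents pushed forward from the diagonal $\RR^n$.
We may now drop the factor $\Sym^k(V^*)$.

For $\fa=J$, we are left with $J$-valued currents on $\RR^n$.
Filter by the degree in $W$.
The Poincar\'e lemma for currents shows that the inclusion of $J$ is a quasi-isomorphism.

For $\fa=R$, we are left with invariant currents that depend polynomially on $(\omega,v)$.
They are smooth, since the group acts transitively, and evaluation at the origin identifies them with
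\[\big(\CC[\omega]\otimes\CC[v]\otimes\Lambda[dx]\big)^{\SO(n)} .\]
The differential is the Koszul differential $-\iota_v$ plus a term that raises the degree in $\omega$.
Filtering by that degree, we find that the cohomology is $\CC[\omega]^{\SO(n)}=R$.
The same argument in positive $\omega$-degree treats $R^{>0}$.
\end{proof}

\begin{prop}\label{complete}
Let $I\in I_\Theta+\hbar\FF^\fa\hb$ solve the quantum master equation.
Then $I$ is gauge equivalent to $I_S$ for some $S\in\Theta+\hbar\,(\fa\hot\Or)\hb$ with $\MM(S)=0$.
\end{prop}

\begin{proof}
Suppose that, modulo $\hbar^{g+1}$,
\[I\equiv I_S+\hbar^gF,\qquad\MM(S)\equiv\hbar^gb,\]
with $F\in\FF^\fa$ and $b\in\fa\hot\Or$.
This holds for $g=1$ and $S=\Theta$, because $c\in\fa$.
The Bianchi identity gives $\delta b=0$, and Proposition \ref{master} gives $\delta F+\Phi(b)=0$.
Thus $(b,F)$ is a cocycle in the cone of $\Phi$.
By Lemma \ref{qiso} there are $s\in\fa\hot\Or$ and $G\in\FF^\fa$ with
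\[b=-\delta s,\qquad F=\Phi(s)+\delta G .\]
Replace $S$ by $S+\hbar^gs$, and apply to $I$ the gauge transformation with parameter $\hbar^gG$ that removes $\hbar^g\delta G$.
This transformation preserves $I_\Theta+\hbar\FF^\fa\hb$ and the quantum master equation.
The hypothesis now holds for $g+1$, and the process converges $\hbar$-adically.
\end{proof}

\begin{remark}
The case $\fa=R$ imposes no condition on the underlying quantization.
Combined with Proposition \ref{master}, it shows that $\mathcal E_L$ has some $\ISO(n)_\dR$-equivariant quantization if and only if $m_\tau(S)=0$ has a solution of degree $n$ in $\Theta+\hbar\,(R\hot\Or)\hb$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The prequantization $I_\Theta$ extends the standard quantization.
By Proposition \ref{master}, its leading anomaly is the local functional $\hbar^\nu c\int\phi^*o$.
The isomorphism $H^{i+1}(J)\cong H^i_\red(\so(n))$ sends $[c]$ to $\eta$, so the class of this anomaly is $\eta\otimes o(L)$.

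Suppose that a lift exists.
Proposition \ref{complete} with $\fa=J$ gives $S=\Theta+\hbar s_1+\hbar^2s_2+\cdots$ with $\MM(S)=0$.
For even $n$ we get $\delta s_1+c\,o=0$.
For odd $n$ we get
\[\delta s_1=0,\qquad\delta s_2+\tfrac12\{s_1,s_1\}+c\,o=0 .\]
In the odd case, $s_1=\delta u$ for some $u\in W^{>0}\hot\Or$, because $W^{>0}$ is contractible.
Then $\{s_1,s_1\}=\pm\delta\{u,s_1\}$, and $\{u,s_1\}$ has coefficients in the ideal $J$.
So in both cases $c\,o$ is exact in $J\hot\Or$.
Since $[c]\ne0$ in $H^\bullet(J)$, there is a cochain map from $J$ to a shift of $\CC$ that sends $c$ to $1$.
Applying it shows that $o(L)=0$.

Conversely, suppose that $o+\{\Theta,S_1\}=0$.
Let $N_j\subset W$ be the span of $c^j$ and $\tilde\eta c^{j-1}$.
It is an acyclic subcomplex, it lies in $J$ for $j\ge2$, and $N_iN_j\subset N_{i+j}$.
We solve $\MM(S)=0$ in the form
\[S=\Theta+\hbar^\nu cS_1+\sum_{j\ge2}\hbar^{\nu j}s_j,\qquad s_j\in N_j\otimes\Or .\]
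If the equation holds below order $\hbar^{\nu j}$, the error at that order lies in $N_j\otimes\Or$ and is closed by the Bianchi identity.
So it is exact, and we can choose $s_j$ to cancel it.
By Proposition \ref{master}, $I_S$ is a lift.

(2) If $S$ solves the target master equation, then $I_S$ is basic and congruent to $I_\Theta$ modulo $J$.
It solves the quantum master equation by Proposition \ref{master}.

Conversely, given a basic lift, Proposition \ref{complete} with $\fa=R^{>0}$ gives a solution of $m_\tau(S)=0$ with coefficients in $R\hb$.
Set all polynomial generators of $R$ other than $c$ to zero.
The solution becomes
\[S=\Theta+\sum_{j\ge1}c^jT_j=\Theta+\sum_{j\geq1}\tau^j\,\hbar^{-\nu j}T_j,\qquad T_j\in\Or\hb .\]
Thus the target master equation is solvable over the field $\CC(\!(\hbar)\!)$.

That equation is a system of polynomial equations over $\CC$ in the countably many Taylor coefficients of the $S_j$.
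The coefficients of our solution generate a $\CC$-algebra of at most countable dimension.
Its quotient by a maximal ideal is a field extension of $\CC$ of at most countable dimension, and hence equals $\CC$.
The images of the coefficients give a solution over $\CC$.
\end{proof}

\begin{remark}
For degree reasons, the constant term that we discard from $m_\tau(S)$ can be nonzero only when $n=3$.
For Chern--Simons theory with simple gauge algebra it is a nonzero multiple of $\hbar^2p_1$, in agreement with the two-loop framing dependence found in \cite{AS}.
It becomes an obstruction in our sense if the coupling is made dynamical.
Adjoin a coordinate $x$ of degree zero and its dual, and take $\Theta=f(x)\Theta_{\mathrm{CS}}$.
Then $o$ is a nonzero multiple of $f^2$, so $o(L)\ne0$ unless $f$ is constant.
\end{remark}

\section{Sharpness of the Main Theorem}\label{sharp_sec}

No truncation of the target master equation suffices for all $L$.

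\begin{prop}\label{loops}
For all $n\ge2$ and $k\ge1$, there is an $L$ whose target master equation is solvable modulo $\tau^k$ but not modulo $\tau^{k+1}$.
\end{prop}

For $k\ge2$, the standard quantizations of these theories have $\iso(n)_\dR$-equivariant lifts but no $\ISO(n)_\dR$-equivariant lifts.
So the passage from the Lie algebra to the group, which is implicit in \cite[Corollary 5.2]{EG}, is not automatic.

\begin{proof}
\emph{Odd $n$.}
Put $N=2k+1$.
For $1\le i\le N$ take even coordinates $a_i,b_i$, odd coordinates $\xi_i$, and their duals $a_i^*,b_i^*,\xi_i^*$.
Set
\[\gamma_i=a_i\xi_i+b_i\xi_i^*,\qquad\Theta=\gamma_1\cdots\gamma_N .\]
Any choice of odd integers $|\xi_i|$ and $|\gamma_i|$ with $\sum|\gamma_i|=n$ determines a suitable grading.
The $\gamma_i$ anticommute under $\star_t$, and $\gamma_i\star_t\gamma_i=\pm t\,a_ib_i$.
Hence
\[m_\tau(\Theta)=\pm\tau^k\prod_ia_ib_i .\]
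So $\{\Theta,\Theta\}=0$, and $\Theta$ is a solution modulo $\tau^k$.
We choose the grading so that this term cannot be cancelled.

For a monomial and a coordinate $x$, let $r_x$ be the exponent of $x$ minus that of $x^*$.
Up to a constant, the degree of the monomial is
\[\sum_i|\gamma_i|(r_{a_i}+r_{b_i})+\sum_i|\xi_i|(r_{\xi_i}-r_{a_i}+r_{b_i}).\]
This is independent of the choice of grading only if $r_{\xi_i}=r_{a_i}-r_{b_i}$ for all $i$ and $r_{a_i}+r_{b_i}$ is independent of $i$.
In that case all the $r_{\xi_i}$ have the same parity.
So an odd monomial of this kind contains exactly one of $\xi_i,\xi_i^*$ for every $i$.

The coefficient of $\tau^k\prod a_ib_i$ in $m_\tau(S)$ involves only monomials of length at most $3N$ whose degree is odd and lies in $[n-k|\tau|,n]$.
By avoiding finitely many hyperplanes, choose the grading so that every monomial of length at most $3N$ whose degree depends on the choice has degree outside this interval.
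Every relevant monomial then has $N$ odd factors.
Removing them takes $N$ applications of $\Pi$, which already costs $\tau^k$.
So the coefficient is that of $m_\tau(\Theta)$, whatever the $S_j$ are.

\emph{Even $n$.}
For $k=1$ use Example \ref{BF_target}.
For $k\ge2$ let $\fg=\mathfrak{sl}_N$ with $N\ge k$ even, and let $(\OO_0,\Theta_0)$ be the target of BF theory for $\fg$.
Give $B$ and $\tau$ weight one.
The differential $D=\{\Theta_0,-\}+\tau\Delta$ preserves weights.
The weight $k$ part of $\OO_0[\tau]$ is $\bigoplus_{j\le k}\tau^{k-j}C^\bullet(\fg,\Sym^j\fg)$.
The pairing into $\Lambda^{\mathrm{top}}\fg^*$ makes it dual to the Weil algebra of $\fg$ modulo $\Sym^{>k}\fg^*$, with $\Delta$ dual to the Koszul differential.

In the spectral sequence of the Weil algebra, filtered by symmetric degree, the invariant polynomial $\operatorname{tr}x^k$ survives to page $k$.
There it is hit by the primitive class of degree $2k-1$ \cite{GHV}.
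Dually, there is a cocycle $f\in C^{\mathrm{top}}(\fg,\Sym^k\fg)$ that extends to a $D$-cocycle modulo $\tau^k$ but not modulo $\tau^{k+1}$.

The degree of $f$ is odd.
Adjoin an odd coordinate $z$ of degree $n-|f|$ and its dual $z^*$, and put $\Theta=\Theta_0+zf$.
Then $\{\Theta,\Theta\}=0$.
If $\tilde f$ extends $f$ modulo $\tau^k$, then $\Theta_0+z\tilde f$ is a solution modulo $\tau^k$.

Now let $S$ be a solution modulo $\tau^{k+1}$.
Every monomial containing $z^*$ has positive degree, while $|S_j|=n(1-j)\le0$.
Hence $S=\Theta_0+\tau g+z\tilde f$, where $\tilde f\in\OO_0[\![\tau]\!]$ reduces to $f$, and $g$ is a function of $B$ without constant term (necessarily zero unless $n=2$).
The equation gives $\{\Theta_0,g\}=0$ and $D(\exp(g)\tilde f)\equiv0$ modulo $\tau^{k+1}$.
The weight $k$ part of $\exp(g)\tilde f$ then extends $f$ modulo $\tau^{k+1}$, a contradiction.
\end{proof}

One might hope that the converse of Corollary \ref{main_cor} holds, or else that the observables are always a framed $\EE_n$-algebra.
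Both statements are false.

\begin{prop}
Let $n\ge4$ be even.
For each of the following Lie algebras, BF theory has a nonzero framing anomaly.
\begin{enumerate}
\item If $\fg$ has basis $h,x$ with $[h,x]=x$, then the $\EE_n$-algebra of quantum observables admits a framed structure.
\item If $\fg=\CC h\ltimes\CC^3$, where $h$ acts by $\operatorname{diag}(1,1,-1)$, then it admits none.
\end{enumerate}
\end{prop}

\begin{proof}
Neither algebra is unimodular, so both theories are anomalous.
Giving $B$ and $\hbar$ weight one defines a grading on the observables of the standard quantization.

(1) The observables of weight zero involve neither $B$ nor $\hbar$.
They form the commutative factorization algebra $C^\bullet(\Omega^\bullet(-)\otimes\fg)$.
For $j>0$, the cohomology $H^\bullet(\CC x,\Sym^j\fg)$ is spanned by $x^j$ and $x^*\otimes h^j$, on which $h$ acts by $j$ and $-1$.
By the Hochschild--Serre spectral sequence, $H^\bullet(\fg,\Sym^j\fg)=0$.
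So the inclusion of $C^\bullet(\Omega^\bullet(-)\otimes\fg)\hb$ into the observables is a quasi-isomorphism on balls.
The $\EE_n$-algebra therefore comes from a commutative algebra, and so it extends to a framed one.

(2) For a compactly supported form $\alpha$ and $f\in\OO$, let $O(\alpha f)$ be the observable given by the non-equivariant graph sum with one marked vertex $\int\alpha\,\phi^*f$.
Graphs without legs now converge, and we include them.
The proof of Proposition \ref{master} applies to such vertices, with $d\alpha$ in place of the term $d_W$.
With one marked vertex it shows that $O$ is a cochain map.

Fix an $n$-form $\alpha$ of integral one supported near the origin.
Modulo $\hbar$, the map $f\mapsto O(\alpha f)$ is a quasi-isomorphism by the Poincar\'e lemma.
So it identifies the cohomology of the observables with $H^\bullet(L)\hb$.
This identification respects weights, and respects products modulo $\hbar$.

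Let $\beta$ be a compactly supported radial function equal to $1$ on a ball containing the support of $\alpha$.
The degree $1-n$ bracket $[a,b]$ of two cocycles is the product of $a$ with the descendant of $b$ on a surrounding sphere.
Up to sign, this is $O(\alpha a)\cdot O(d\beta\,b)$.
Apply the same Stokes argument to the graphs with two marked vertices $\alpha a$ and $\beta b$ in which every component is marked.
By Proposition \ref{weights}, the only new boundary term is the collision of these two vertices along one edge.
Hence $[a,b]=\pm\hbar\{a,b\}$.

Index the basis of $\fg$ by $0,1,2,3$, and consider the cocycles
\[a=A^2A^3,\qquad a'=A^1A^3,\qquad b=A^1B_2 .\]
The classes of $a$ and $a'$ are linearly independent, and $[a,b]=\pm\hbar a'$.
Since $ab=\pm\{\Theta,a'B_0\}$, the product of $a$ and $b$ vanishes modulo $\hbar$.
It has weight one and degree $n+1$, so it lies in $\hbar H^{n+1}(\fg)=0$.

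For even $n$, the cohomology of a framed $\EE_n$-algebra carries an operator $\partial$ of degree $1-n$ whose failure to be a derivation is the bracket \cite{SW}.
Here $\partial(ab)=0$, while $\partial a=0$ and $\partial b\in\CC\hb$ for degree reasons.
So $[a,b]$ would be a $\CC\hb$-multiple of $a$, which it is not.
\end{proof}

\end{document}
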